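\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{rem}{Remark}[section]
\newtheorem{exm}{Example}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\hP}{\widehat{\mathbb P}_T}
\newcommand{\hE}{\widehat{\mathbb E}_T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The Gibbs conditioning principle]{The Gibbs conditioning principle for Markov processes via path switching}
\author{Claude}
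\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Gibbs conditioning principle for Markov processes on continuous state spaces, in discrete or continuous time. The process has positive transition densities obeying a Harnack inequality, and it may be confined, null recurrent or transient. Its occupation measure is conditioned to lie in a set with Lipschitz boundary, which need not be convex or finite-dimensional. The conditioned process then converges in total variation to the Doob transform selected by the large deviation variational problem, or to a mixture of such transforms. Neither reversibility nor a spectral gap is needed. For transient processes and local constraints, we show that the Doob transform is followed up to a deterministic fraction of the time interval, after which the conditioning has no effect. Both results rest on a general theorem: logarithmic equivalence of ensembles implies local equivalence in total variation. In discrete time this holds for every event determined by the occupation measure, as long as its mass does not all escape. In continuous time it holds under a stability condition that cannot be dropped.
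\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Condition a Markov process on a large deviation of its occupation measure over a long time interval $[0,T]$. Physicists expect it to behave like a Doob transform of the original process, called the \emph{driven process} (see \cite{CT} and the references therein). They have also found examples in which this behavior lasts for only part of the interval, a phenomenon known as a \emph{dynamical phase transition} (see \cite{NT}, \cite{KKA}). Budway, Sasada and Shkolnikov \cite{BSS} recently proved both predictions for one-dimensional Brownian motion with drift, conditioned on the time it spends in an interval. They point out that the general result behind their theorem, a Gibbs conditioning principle for Markov processes on continuous state spaces, is missing.

The purpose of this paper is to prove such a principle. Let $E$ be a locally compact separable metric space and $m$ a Radon measure on $E$ with full support. Let $X$ be a conservative strong Markov process on $E$ with semigroup $(P_t)$, started from a fixed point $x$. Time is either discrete or continuous, and in continuous time the paths are c\`adl\`ag. In discrete time, $\int_0^t g(X_u)\,\dd u$ stands for $\sum_{u=1}^t g(X_u)$.

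\begin{asmp}\label{asmp}
For $t>0$ we have $P_t(y,\dd z)=p_t(y,z)\,m(\dd z)$, where $p$ is jointly continuous and strictly positive. Moreover, for every compact $K$ and every $s>0$ there are a constant $C$ and a finite family $\cU$ of nonempty, relatively compact open sets such that
\begin{equation}\label{H}
p_{s'}(y,z)\le C\max_{U\in\cU}\,\inf_{y'\in U}p_s(y',z),\qquad y\in K,\ z\in E.
\end{equation}
Here $s'=s/2$ in continuous time. In discrete time only $s'=s=1$ is required.
\end{asmp}

In continuous time, \eqref{H} is a weak form of the parabolic Harnack inequality. Examples include non-explosive diffusions with smooth elliptic generators on connected manifolds, isotropic stable processes, irreducible non-explosive jump processes on countable sets, and nondegenerate Gaussian autoregressions. Assumption \ref{asmp} is in force throughout.

Let $\rho_T:=\frac1T\int_0^T\delta_{X_t}\dd t$ be the occupation measure. Let $F$ be a Borel map from $E$ to a Banach space $\BB$ with relatively compact range, and set $F_T:=\int F\,\dd\rho_T$. We will condition on $\{F_T\in\Gamma\}$. Finitely many bounded additive functionals correspond to $\BB=\mathbb R^k$. To constrain $\rho_T$ itself, take $F(y)=\delta_y-\delta_\infty$ in the dual of the Lipschitz functions on the one-point compactification of $E$. We consider two settings.
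\begin{itemize}
\item[(C)] \emph{Confined}: for all $\gamma,M>0$ there is a compact $K$ such that $\PP_x(\rho_T(K)\le1-\gamma)\le e^{-MT}$ for large $T$.
\item[(D)] \emph{Dispersive}: $F$ vanishes at infinity, and $\rho_T(K)\to0$ in probability for every compact $K$.
\end{itemize}
Setting (C) is that of the Donsker--Varadhan theory \cite{DV}, while (D) covers transient and null recurrent processes. In both, $F_T$ satisfies a large deviation principle with a convex good rate function $J$ (Lemma \ref{LDP}).

Let $\Gamma\subset\BB$ be closed with $\inf_\Gamma J<\infty$, and let $\cM$ be the compact set of minimizers of $J$ on $\Gamma$. We call $\Gamma$ \emph{regular} if for every $b\in\cM$ there are $b_0$ with $J(b_0)<\infty$ and $\delta\in(0,1)$ such that
\begin{equation}\label{cone}
b'+t(b_0-b+z)\in\Gamma\quad\text{whenever } b'\in\Gamma,\ |b'-b|<\delta,\ |z|<\delta,\ 0<t<\delta.
\end{equation}
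Every convex $\Gamma$ whose interior meets $\{J<\infty\}$ is regular. So is $\{\Phi_1\le0,\dots,\Phi_k\le0\}$ for $C^1$ functions $\Phi_j$, provided that at each $b\in\cM$ there is such a $b_0$ with $D\Phi_j(b)(b_0-b)<0$ for all active constraints.

Finally, let $V:E\to\mathbb R$ be bounded and measurable, and suppose that $\Lambda:=\lim_T\frac1T\log\EE_x[e^{\int_0^TV(X_t)\dd t}]$ exists. We say that $V$ \emph{has a driven process} if there is $h:E\to(0,\infty)$ such that the formula
\begin{equation}\label{Doob}
\frac{\dd\QQ_y}{\dd\PP_y}\Big|_{\cF_t}=\frac{h(X_t)}{h(y)}\exp\Big(\int_0^tV(X_u)\,\dd u-\Lambda t\Big),\qquad y\in E,
\end{equation}
defines a conservative Markov process with an invariant probability measure $\pi$. This process is unique, because the ratio of two such functions $h$ is a positive harmonic function of a recurrent process. Our first result is the Gibbs conditioning principle.

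\begin{thm}\label{Gibbs}
Assume (C), or assume (D) and $0\notin\Gamma$. Let $\Gamma$ be regular. Then $J$ has a subgradient $\lambda_b\in\BB^*$ at every $b\in\cM$, and $\langle\lambda_b,F\rangle$ has a driven process $\QQ^b$, with invariant law $\pi_b$ and $\Lambda_b=\langle\lambda_b,b\rangle-J(b)$. Condition on $\{F_T\in\Gamma\}$. Every sequence $T\to\infty$ has a subsequence along which the law of $F_T$ converges to a probability measure $\nu$ on $\cM$. Along any such subsequence, the following hold in total variation for every $S>0$.
\begin{enumerate}[(a)]
\item The law of $(X_t)_{0\le t\le S}$ converges to $\int\QQ^b_x\,\nu(\dd b)$.
\item Assume (C), or that $\Lambda_b>0$ for all $b\in\cM$. If $t_T\to\infty$ and $\limsup t_T/T<1$, then the law of $(X_{t_T+t})_{0\le t\le S}$ converges to $\int\QQ^b_{\pi_b}\,\nu(\dd b)$.
\end{enumerate}
If $\Gamma$ is convex, then $\lambda_b$ can be chosen independently of $b$. In that case the limits are a single Markov process and no subsequence is needed.
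\end{thm}

For independent variables, the classical form of this principle is due to Csisz\'ar \cite{Cs} (see also \cite[Section 7.3]{DZ}). There, exchangeability converts a statement about time averages into one about fixed times. Csisz\'ar, Cover and Choi \cite{CCC} treated Markov chains on finite sets. The closest general result we know is that of Bolthausen and Schmock \cite{BS}. For uniformly ergodic chains in discrete time, they showed that the limit laws under mean-field weights, including conditionings, are mixtures of Markov chains. The results of \cite{Sc} and \cite{MN} on general state spaces concern quasi-Markov properties or symmetrized laws. In continuous time, Laplace asymptotics are available for smooth, nondegenerate mean-field weights and strongly ergodic processes \cite{BDT}. For conditionings, \cite{BSS} and \cite{Sch} treat one scalar constraint on a reversible process, under spectral hypotheses. We know of no earlier fixed-time theorem for general constraints in continuous time.

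Our second result shows what replaces Theorem \ref{Gibbs}(b) when mass escapes. We call $X$ transient if $\int_0^\infty P_t(x,K)\,\dd t<\infty$ for all compact $K$.

\begin{thm}\label{DPT}
Let $X$ be a transient process in continuous time, let $F$ have compact support, and let $\Gamma\not\ni0$ be regular. Suppose that $\cM=\{b\}$, which is automatic if $\Gamma$ is convex. Then $b=\alpha_*\int F\,\dd\pi_b$ for a unique $\alpha_*\in(0,1]$, and $\alpha_*<1$ implies $\Lambda_b=0$. Conditionally on $\{F_T\in\Gamma\}$, the following hold.
\begin{enumerate}[(a)]
\item If $t_T\to\infty$ and $\limsup t_T/T<\alpha_*$, then the law of $(X_{t_T+t})_{0\le t\le S}$ converges to $\QQ^b_{\pi_b}$ in total variation.
\item If $\alpha\in(\alpha_*,1)$, then the total variation distance between the law of the whole path and $\PP_x(\,\cdot\mid\int_0^{\alpha T}F(X_t)\dd t\in T\Gamma)$ tends to $0$. Thus the process is asymptotically unconditioned after time $\alpha T$.
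\item For $\alpha\in(0,1]$, we have $\rho_{\alpha T}\to\min(1,\alpha_*/\alpha)\,\pi_b$ vaguely in probability.
\end{enumerate}
\end{thm}

The temporal phase separation found in \cite{BSS} is therefore the only way in which mass can escape, whatever the transient process and the regular local constraint.

Both theorems are deduced from a result on arbitrary events. Let $A_T\in\cF_T$ have positive probability, and write $\hP:=\PP_x(\,\cdot\mid A_T)$. For bounded $V$, let $\PP^V_T$ be the canonical ensemble, that is, the probability measure with $\PP_x$-density proportional to $e^{\int_0^TV(X_t)\dd t}$. We use three conditions, in which $T$ may be restricted to a sequence.
\begin{itemize}
\item[(E)] \emph{Logarithmic equivalence.} The limit $\Lambda$ exists, and $\frac1T\log(\dd\hP/\dd\PP^V_T)\to0$ in $\hP$-probability.
\item[(N)] \emph{No total escape.} For some compact $K$, $\lim_{c\downarrow0}\liminf_T\hP(\rho_T(K)\ge c)=1$.
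\item[(S)] \emph{Stability.} There are events $A_T^\gamma$ with $\lim_{\gamma\downarrow0}\liminf_T\hP(A_T^\gamma)=1$ and the following property. If $\omega\in A_T^\gamma$, and $T\rho_T(\omega')$ is within $\gamma$ of $T\rho_T(\omega)$ in total variation norm, then $\omega'\in A_T$.
\end{itemize}
In discrete time $T\rho_T$ is integer-valued, so (S) holds for \emph{every} event determined by $\rho_T$.

\begin{thm}\label{Main}
Assume (E), (N) and (S). Then $V$ has a driven process $\QQ$, and the following hold in total variation for every $S>0$.
\begin{enumerate}[(a)]
\item The $\hP$-law of $(X_t)_{0\le t\le S}$ converges to $\QQ_x$.
\item Suppose that $\rho_{\alpha T}$ is tight for some $\alpha\in(0,1]$, meaning that $\sup_K\liminf_T\hE[\rho_{\alpha T}(K)]=1$. If $t_T\to\infty$ and $\limsup t_T/T<\alpha$, then the $\hP$-law of $(X_{t_T+t})_{0\le t\le S}$ converges to $\QQ_\pi$.
\end{enumerate}
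\end{thm}

\begin{rem}
\begin{enumerate}[(a)]
\item Condition (E) is the notion of equivalence studied by Chetrite and Touchette \cite{CT}. Theorem \ref{Main} upgrades it to convergence of the process at prescribed times.
\item The existence of the eigenfunction $h$ and of the invariant law $\pi$ is part of the conclusion. The eigenvalue $\Lambda$ may lie at the edge of the essential spectrum.
\item In continuous time (S) cannot be dropped (Example \ref{counter}).
\end{enumerate}
\end{rem}

We now describe the proof. The method of \cite{BSS} is to compute $\PP_x(A_T)$ up to a factor $1+o(1)$. For a general event this is out of reach, and we never estimate $\PP_x(A_T)$ beyond its exponential order. Instead we cut the path at a few very short gaps, reorder the pieces and refill the gaps with bridges. This barely changes the occupation measure, so by (S) it nearly preserves $\hP$. We can thus trade the piece at a prescribed time for a piece at a typical time, and the typical pieces are identified by (E). The operation is a substitute for the partial exchangeability of countable chains \cite{DF}, and the gaps are chosen by Nummelin's splitting \cite{Nu}. To verify (S), we compare the frequencies of two local patterns, one of which pushes $F_T$ into $\Gamma$. This is in the spirit of Kesten's ratio argument \cite{Ke}.

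Our results concern bounded observables of the occupation measure. They do not cover currents or pair empirical measures, and they give no sharp asymptotics for $\PP_x(A_T)$.

Section \ref{sec:prelim} constructs the driven process, computes time averages and introduces switching. Sections \ref{sec:a} and \ref{sec:b} prove the two parts of Theorem \ref{Main}, and Section \ref{sec:main} deduces Theorems \ref{Gibbs} and \ref{DPT}. Section \ref{sec:cor} collects further consequences. The appendix contains the large deviation principle.

\section{Preliminaries}\label{sec:prelim}

Subsection \ref{sub:basic} records the basic estimates. Subsection \ref{sub:driven} treats the driven process and time averages, and Subsection \ref{sub:switch} defines switching. In Sections \ref{sec:prelim}--\ref{sec:b} we assume (E) and (N), and we subtract $\Lambda$ from $V$ so that $\Lambda=0$.

\subsection{Basic estimates}\label{sub:basic}

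Fix a compact $K_0\ni x$ with nonempty interior. All compact sets $K$ below contain $K_0$. We write $\theta_t$ for the time shift, $\|V\|$ for the supremum norm, and $P^V_tg(y):=\EE_y[e^{\int_0^tV}g(X_t)]$. For random quantities, $o(1)$ means convergence to $0$ in $\hP$-probability. We attach independent uniform variables $\zeta_i\in[0,1]$ to the intervals $[i,i+1]$. They are independent of $X$ under all measures, $\zeta_i$ is included in $\cF_{i+1}$, and path functionals may depend on them.

By continuity and positivity, $P_t(y,K_0)\ge c$ for $y\in K$ and $1\le t\le R$. Averaging \eqref{H} with $s=1$ over the sets $U$ and using the Chapman--Kolmogorov equation gives
\begin{equation}\label{H2}
P_1(y,\cdot)\le C_{K,R}\,P_t(y',\cdot),\qquad y,y'\in K,\ 2\le t\le R.
\end{equation}
Since $V$ is bounded, both facts also hold for $P^V$. In particular, $\Lambda=0$ implies that for every $\epsilon>0$,
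\begin{equation}\label{growth}
\sup_{y\in K}P^V_t1(y)\le C_{K,\epsilon}\,e^{\epsilon t},\qquad t\ge0.
\end{equation}
Condition (E) will be used only in the following form:
\begin{equation}\label{transfer}
\limsup_T\tfrac1T\log\EE_x\big[e^{\int_0^TV};B_T\big]<0\quad\Longrightarrow\quad\hP(B_T)\to0.
\end{equation}

\subsection{The driven process and time averages}\label{sub:driven}

\begin{lemma}\label{super}
There is a function $h$, bounded above and away from $0$ on compact sets, with $P^V_th\le h$ for all $t$.
\end{lemma}

\begin{proof}
Let $h_\epsilon$ be the multiple of $\int_0^\infty e^{-\epsilon t}P_t^V1\,\dd t$ with $P_1^Vh_\epsilon(x)=1$. It is finite by \eqref{growth}, and $P_t^Vh_\epsilon\le e^{\epsilon t}h_\epsilon$. For $\epsilon\le1$, \eqref{H2} gives $h_\epsilon\ge e^{-2}P_2^Vh_\epsilon\ge c_K$ on $K$. By Fatou's lemma, $h_0:=\liminf_nh_{1/n}$ satisfies $P_t^Vh_0\le h_0$ and $P_1^Vh_0(x)\le1$. Take $h:=P_1^Vh_0$. It is locally bounded below, and on $K$ we have $h\le CP_2^Vh_0(x)\le C$.
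\end{proof}

For such an $h$, let $M_t:=h(X_t)e^{\int_0^tV}/h(x)$, which is a supermartingale. Below, $I$ ranges over the integer intervals in $[0,T]$.

\begin{lemma}\label{mart}
Fix $S\in\mathbb N$, $a\ge0$ and a compact $K$. Let $\xi_i$, possibly depending on $T$, be $\cF_{i+S}$-measurable with $|\xi_i|\le1$. Suppose that $\xi_i=0$ unless $X$ visits $K$ during $[i,i+1]$, and that $\EE_x[M_{i+S}\,\xi_i\mid\cF_i]\le aM_i$. Then
\[
\max_I\frac1T\sum_{i\in I}\xi_i\le a+o(1).
\]
\end{lemma}

\begin{proof}
Fix $\gamma\in(0,1)$ and an integer $n\le T-1$. Let $B_n\in\cF_n$ be the event that $\sum_{i\in I}\xi_i>(a+\gamma)T$ for some $I\subset[0,n-S]$. For $\vartheta=\gamma/2$ we have $e^{\vartheta\xi_i}\le1+\vartheta\xi_i+\vartheta^2$, and hence
\[
\EE_x[M_{i+S}\,e^{\vartheta\xi_i}\mid\cF_i]\le e^{\vartheta a+\vartheta^2}M_i.
\]
Iterate this along each residue class modulo $S$ and apply Markov's inequality. This gives $\EE_x[M_n;B_n]\le CT^2e^{-\gamma^2T/(4S)}$.

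The strong Markov property gives $h(y)\ge P_2^Vh(y)\ge c\,\PP_y(X\text{ visits }K\text{ during }[0,1])$ for all $y$. Together with \eqref{growth}, applied at the time of the visit, this yields
\[
\EE_x\big[e^{\int_0^TV};\,B_n,\ X\text{ visits }K\text{ during }[n,n+1]\big]\le C_\epsilon\, e^{\epsilon T}\,\EE_x[M_n;B_n].
\]
If $\sum_{i\in I}\xi_i>(a+\gamma)T+S+2$ for some $I$, then the event on the left occurs for the last $n\le T-1$ with such a visit. Sum over $n$, take $\epsilon$ small and use \eqref{transfer}.
\end{proof}

\begin{prop}\label{avg}
\begin{enumerate}[(a)]
\item $V$ has a driven process $\QQ$, with $h$ bounded above and away from $0$ on compact sets. Its invariant law $\pi$ is equivalent to $m$. Its semigroup satisfies $Q_t(y,\cdot)\le C_K\pi$ for $y\in K$ and $t\ge1$, and $Q_t(y,\cdot)\to\pi$ in total variation, uniformly on compact sets.
\item Set $r_T(I):=\frac{1}{T\pi(K_0)}\sum_{i\in I}\one_{K_0}(X_i)$. Fix $S$ and $K$. Let $f$ be a functional of the path on $[0,S]$ with $|f|\le\one_K(X_0)$, and let $u\in[0,1)$, with $u=0$ in discrete time. Both may depend on $T$. Then
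\begin{equation}\label{ergodic}
\max_I\Big|\frac1T\sum_{i\in I}f\circ\theta_{i+u}-r_T(I)\,\QQ_\pi[f]\Big|=o(1).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
\emph{(a).} Let $Q_tg:=h^{-1}P_t^V(hg)$, which so far is only sub-Markov. Take $K$ from (N), and apply Lemma \ref{mart} to
\[
\xi_i=\int_i^{i+1}\one_K(X_t)\,\frac1n\int_t^{t+n}\one_K(X_u)\,\dd u\,\dd t,\qquad a=\sup_{y\in K}\frac1n\int_0^nQ_u(y,K)\,\dd u.
\]
Dividing $[0,T]$ into blocks of length $n$ and using the Cauchy--Schwarz inequality, we find $\frac1T\sum_i\xi_i\ge\frac12\rho_T(K)^2-\frac1n-o(1)$. By (N), $a$ stays bounded away from $0$ as $n\to\infty$. By \eqref{H2}, $Q_u(y,K)\le CQ_{\lceil u\rceil+2}(x,K_0)$ for $y\in K$ and $u\ge1$. Therefore
\[
\liminf_n\frac1n\sum_{k\le n}Q_k(x,K_0)>0.
\]

We have $Q_1(y,\dd z)\ge c\,m(\dd z)$ for $y,z\in K_0$. Split the chain with kernel $Q_1$ along this minorization \cite{Nu}. The regeneration times have positive density in expectation, so their increments are finite and have finite mean. The expected occupation measure of one cycle is then a finite $Q_1$-invariant measure. Let $\pi$ be its normalization.

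The law $\pi$ is equivalent to $m$, and its invariance forces $P_1^Vh=h$ almost everywhere. Replace $h$ by $P_1^Vh$. Then $P_1^Vh=h$ everywhere. Since $P_t^Vh$ is nonincreasing in $t$, it follows that $P_t^Vh=h$ for all $t$, so \eqref{Doob} defines a conservative process.

Doob's theorem (see, e.g., \cite{KS}) states that a Markov kernel with mutually equivalent transition probabilities and an invariant law has no other invariant law, and converges to it in total variation from every point. In particular $\pi Q_t=\pi$, because $\pi Q_t$ is $Q_1$-invariant. By \eqref{H2}, $Q_1(y,\cdot)\le CQ_2(y',\cdot)$ for $y,y'\in K$. Integrating over $y'$ gives $Q_1(y,\cdot)\le C_K\pi$. The locally uniform convergence follows by dominated convergence.

\smallskip
\noindent\emph{(b).} All errors below are uniform in $I$. Write $N^u(g):=\frac1T\sum_{i\in I}g(X_{i+u})$. Lemma \ref{mart}, applied with $a=0$ to $\pm\frac12(f\circ\theta_{i+u}-\QQ_{X_{i+u}}[f])$, gives
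\begin{equation}\label{LLN}
\frac1T\sum_{i\in I}f\circ\theta_{i+u}=N^u\big(\QQ_\cdot[f]\big)+o(1).
\end{equation}
It thus suffices to treat $f=g(X_0)$ with $0\le g\le\one_K$.

Let $K'\supset K$ be compact, and use \eqref{LLN} for $\one_{K'}(X_0)\,g(X_{n+v-u})$ with $n$ large. By part (a), for any two offsets $u,v$ and any $0\le g\le1$,
\[
N^v(g)\ge\pi(g)\,N^u(\one_{K'})-o(1).
\]
Apply this to $g$ and to $\one_{K'}-g$, and then to $\one_{K'}$ with the offsets exchanged. The three inequalities give
\[
|N^v(g)-\pi(g)N^0(\one_{K'})|\le2\pi(E\setminus K')+o(1).
\]
Compare this with the case $g=\one_{K_0}$, $v=0$, and let $K'\uparrow E$.
\end{proof}

We record some consequences, writing $r_T:=r_T([0,T])$. Integrating \eqref{ergodic} over $u$ shows that
\begin{equation}\label{occ}
\frac1T\int_Ig(X_t)\,\dd t=r_T(I)\,\pi(g)+o(1)
\end{equation}
for bounded $g$ with compact support. Letting $g\uparrow1$ gives $r_T(I)\le|I|/T+o(1)$, and (N) gives
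\begin{equation}\label{rT}
\lim_{c\downarrow0}\liminf_T\hP(r_T\ge c)=1.
\end{equation}
If $\rho_{\alpha T}$ is tight, then $r_T([0,\alpha T])\to\alpha$. In that case, for $I\subset[0,\alpha T]$, \eqref{ergodic} holds with $|I|/T$ in place of $r_T(I)$ and for all $|f|\le1$.

The next lemma relates $r_T$ to the last visit to a compact set $K$. Call an integer $i\le T$ \emph{active} if $X$ visits $K$ during $[i,i+1)\cap[0,T]$, and let $\tau$ be the last active integer. An \emph{absence} is an interval between consecutive active integers. Let $G_M$ be the total length of the absences longer than $M$.

\begin{lemma}\label{absence}
\begin{enumerate}[(a)]
\item If $\lim_{M\to\infty}\limsup_T\hE[G_M]/T=0$, then $\tau/T=r_T+o(1)$.
\item If $V\le-c<0$ outside $K$, then $\tau/T\to1$, $r_T\to1$, and $\rho_T$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(a).} We have $r_T=r_T([0,\tau])\le\tau/T+o(1)$. For the converse, apply Lemma \ref{mart} to
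\[
\xi_i=\one_{\{i\text{ active}\}}\frac1M\int_{i+2}^{i+2+M}\one_{E\setminus K'}(X_t)\,\dd t.
\]
By Proposition \ref{avg}(a) and the strong Markov property, we may take $a=C_K\pi(E\setminus K')$. Hence the time spent outside $K'$ before $\tau$ is at most $G_M+MaT+o(T)$. The time spent in $K'$ is at most $r_TT+o(T)$ by \eqref{occ}. Let $K'\uparrow E$ and then $M\to\infty$.

\smallskip
\noindent\emph{(b).} Count $[\tau,T]$ as one more absence. Fix the positions of the absences longer than $M$, and suppose that their total length exceeds $\gamma T$. An absence of length $n$ contributes at most $Ce^{-cn}$ to the weight $e^{\int V}$. Each remaining stretch begins within one time unit of a visit to $K$, so its expected weight is bounded by \eqref{growth}. The total expected weight is at most $C_\epsilon^{T/M+1}e^{(\epsilon-c\gamma)T}$.

The number of choices for the positions is at most $e^{\epsilon T}$ once $M$ is large. Take $\epsilon=c\gamma/4$, then take $M$ large, and use \eqref{transfer}. This gives $\tau/T\to1$ and the hypothesis of (a). Tightness follows from \eqref{occ}.
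\end{proof}

\subsection{Switching}\label{sub:switch}

From here to the end of Section \ref{sec:b} we also assume (S). Fix $\eta\in(0,1)$. Choose $\gamma$ with $\liminf_T\hP(A_T^\gamma)>1-\eta$, and write $A_T^\circ:=A_T^\gamma$. In discrete time let $s=1$. In continuous time fix $s\in(0,1)$ with $8s\le\gamma$ and $s\|V\|\le\eta$. Let $\varepsilon:=\min_{K_0\times K_0}p_s>0$. We say that the integer $i\ge1$, or the gap $(i,i+s)$, is \emph{marked} if
\[
X_i,\,X_{i+s}\in K_0\quad\text{and}\quad\zeta_i\,p_s(X_i,X_{i+s})\le\varepsilon.
\]
Under $\QQ_\pi$, marks have positive probability and recur, by Proposition \ref{avg}(a).

Remove from $[0,T]$ at most four disjoint open intervals, called gaps, each of length at most $s$. This cuts the path into pieces. The first piece has the law $\PP_x$. Give every other piece the reference measure $m(\dd y)\PP_y(\dd\omega)$, which does not depend on the position of the piece in time. By the Markov property, the joint density of the pieces is a product of \emph{gap factors}:
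\begin{itemize}
\item a gap of length $t$ with endpoints $y,z$ has the factor $p_t(y,z)$;
\item a gap that is required to be marked has the factor $\varepsilon\one_{K_0}(y)\one_{K_0}(z)$.
\end{itemize}
Given the pieces, the gaps contain independent bridges. In discrete time they are empty.

A \emph{switch} reorders the pieces other than the first and the last, and refills the gaps with fresh bridges. A piece that moves by an integer keeps its marks, and any other piece receives fresh ones. We denote the new path by $X'$.

\begin{lemma}\label{switch}
Fix the gaps and the reordering. Let $H$ be an event determined by the pieces, the marks they keep, and the requirement that certain gaps be marked. Suppose that the switch maps $H$ into $H'$, and that on $H$ the product of the gap factors before the switch is at most $\kappa$ times the product after it. Then for every $f\ge0$,
\[
\hE[f(X');H\cap A_T^\circ]\le\kappa\,\hE[f(X);H'].
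\]
\end{lemma}

\begin{proof}
Reordering preserves the product of the reference measures. Therefore
\[
\EE_x[(f\one_{A_T})(X');H]\le\kappa\,\EE_x[(f\one_{A_T})(X);H'].
\]
The measure $T\rho_T$ changes by at most $8s\le\gamma$ in continuous time, and not at all in discrete time. Hence $X\in A_T^\circ$ implies $X'\in A_T$.
\end{proof}

\section{Proof of Theorem \ref{Main}(a)}\label{sec:a}

We first show that the conditioned process does not begin with a long excursion. This is the only place where \eqref{H} is used other than through \eqref{H2}.

\begin{lemma}\label{tightstart}
For every $R\ge1$ there are a compact $K$ and an integer $M$ such that the event
\[
B:=\{X_s\notin K\}\cup\{\text{there is no mark in }[R,M]\}
\]
satisfies $\limsup_T\hP(B)\le3\eta$.
\end{lemma}

\begin{proof}
Let $\cU$ be the family in \eqref{H} for the compact set $K_0$. Let $U(z)\in\cU$ be a measurable choice of the maximizer, and let $\overline U$ be the closure of the union of the family. Denote by $j$ the first mark in $[R,T-1]$. Call an integer $i\in(j,T-1]$ \emph{admissible} if $X_i\in U(X_{s'})$ and $X_{i+s}\in K_0$.

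There are no marks in $[R,j)$, so \eqref{ergodic} gives $r_T([R,j))=o(1)$. Now apply \eqref{ergodic} on $(j,T]$ for each $U\in\cU$, and use \eqref{rT}. We obtain $c>0$, independent of $K$ and $M$, such that for large $T$ the following has $\hP$-probability at least $1-\eta$: the mark $j$ exists and there are at least $cT$ admissible integers.

Fix $j$ and an admissible $i$. Cut at the gaps $(0,s')$, $(j,j+s)$ and $(i,i+s)$. Exchange the pieces $X_{[s',j]}$ and $X_{[j+s,i]}$. The gaps keep their lengths $s',s,s$ in this order, and we require the last one to be marked. The products of the gap factors before and after the switch are
\[
p_{s'}(x,X_{s'})\,\varepsilon\,p_s(X_i,X_{i+s})\qquad\text{and}\qquad p_{s'}(x,X_{j+s})\,p_s(X_i,X_{s'})\,\varepsilon.
\]
By \eqref{H}, $p_{s'}(x,X_{s'})\le Cp_s(X_i,X_{s'})$. The other two densities are evaluated on fixed compact sets. So Lemma \ref{switch} applies with a constant $\kappa$ that does not depend on $K$ or $M$.

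The piece $X_{[s',j]}$ has moved by the integer $k=i-j$. Thus $X'_{k+s'-s}\in\overline U$, and $j$ is the first mark of $\theta_kX'$ at or after $R$. If $X\in B$, then $\theta_kX'\in B$. For fixed $k$, different values of $j$ have disjoint images. Summing over $j$ and $i$ gives
\[
cT\big(\hP(B)-2\eta\big)\le\kappa\,\hE\big[\#\{k\le T:X_{k+s'-s}\in\overline U,\ \theta_kX\in B\}\big]
\]
for large $T$. By \eqref{ergodic}, the right-hand side is at most $\kappa T(\QQ_\pi(B)+o(1))$. Finally, $\QQ_\pi(B)\to0$ as $K\uparrow E$ and $M\to\infty$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{Main}(a).} We may assume $S\ge1$. Let $f$ be a functional of the path on $[0,S]$ with values in $[0,1]$, possibly depending on $T$. It suffices to show that $\hE[f]\ge\QQ_x[f]-C\eta$ for large $T$, with an absolute constant $C$.

\smallskip
\noindent\emph{Step 1: choice of parameters.} By Lemma \ref{tightstart}, choose a compact $K$ with $\limsup_T\hP(X_s\notin K)\le3\eta$ and $\QQ_x(X_s\notin K)\le\eta$. Choose a relatively compact neighborhood $U_0$ of $x$ such that
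\[
e^{-\eta}\le p_s(y,z)/p_s(x,z)\le e^{\eta},\qquad y\in U_0,\ z\in K.
\]
Let $\bar f$ be the functional of $X_{[s,S]}$ obtained by averaging $f$ over the $\PP$-bridge from $x$ to $X_s$.

For $y\in U_0$, the $\QQ_y$-density of $X_s$ on $K$ agrees with $h(x)/h(y)$ times the $\QQ_x$-density, up to a factor $e^{\pm3\eta}$. Indeed, in continuous time the weight $e^{\int_0^sV}$ lies between $e^{-\eta}$ and $e^\eta$, and in discrete time it is a function of $X_1$. For the same reason $\QQ_x[\bar f]\ge e^{-2\eta}\QQ_x[f]$. Hence
\[
\QQ_\pi[\bar f\mid X_0\in U_0,\,X_s\in K]\ge\QQ_x[f]-C\eta.
\]
By the mixing in Proposition \ref{avg}(a), there is $R>S$, independent of $f$, such that for all $n\ge R$,
\begin{equation}\label{qn}
q_n:=\QQ_\pi[\bar f\mid X_0\in U_0,\,X_s\in K,\,n\text{ marked}]\ge\QQ_x[f]-C\eta.
\end{equation}
Now take $M$ from Lemma \ref{tightstart} for this $R$. Let $D_n$ be the event that $X_s\in K$ and that $n$ is the last mark in $[R,M]$. These events are disjoint, and
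\begin{equation}\label{Dn}
\liminf_T\sum_{R\le n\le M}\hP(D_n\cap A_T^\circ)\ge1-7\eta.
\end{equation}

\noindent\emph{Step 2: the switch.} Fix $n$. Call an integer $i\in[M+2,T-n-1]$ a \emph{slot} if $X_i\in U_0$, $X_{i+s}\in K$, and $i+n$ is marked. Let $N$ be the number of slots, and let $N(f):=\sum_{\text{slots }i}\bar f\circ\theta_i$. By \eqref{ergodic} and \eqref{rT}, $N\to\infty$ in probability and $N(f)/N=q_n+o(1)$.

On the event that $D_n$ holds and $i$ is a slot, exchange the pieces $X_{[s,n]}$ and $X_{[i+s,i+n]}$. They have equal lengths, so nothing else moves and this event is mapped into itself. The two marked gaps keep their factors. The product $p_s(x,X_s)\,p_s(X_i,X_{i+s})$ is replaced by $p_s(x,X_{i+s})\,p_s(X_i,X_s)$, so we may take $\kappa=e^{2\eta}$. The number of slots changes by at most a constant $C_n$. Given the pieces, the mean of $f(X')$ is $\bar f\circ\theta_i$.

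Apply Lemma \ref{switch} to the functional $f/N$ and sum over $i$. We get
\begin{equation}\label{swap}
\hE\Big[\frac{N(f)}{N+C_n};\,D_n\cap A_T^\circ\Big]\le e^{2\eta}\,\hE[f;D_n].
\end{equation}
Summing over $n$ and using \eqref{qn} and \eqref{Dn} completes the proof. \qed

\section{Proof of Theorem \ref{Main}(b)}\label{sec:b}

By the stationarity of $\QQ_\pi$, and after increasing $S$, we may assume that $t=t_T$ is an integer. The first task is again to find marks near the prescribed time.

\begin{lemma}\label{tightbulk}
Assume that $\rho_{\alpha T}$ is tight. Let $Z_u$ be the event that there is no mark in $[u,u+L]$. Let $u=u_T\to\infty$ be integers with $\limsup u/T<\alpha$. Then $\limsup_T\hP(Z_u)\le5\eta$ if $L$ is large enough. The choice of $L$ depends on $(u_T)$ only through $\limsup u/T$.
\end{lemma}

\begin{proof}
Let $i_0$ be the first mark. By Lemma \ref{tightstart}, $\limsup_T\hP(i_0\ge u)\le3\eta$. By \eqref{ergodic}, with probability tending to one there are at least $cT^2$ pairs of marks $i<j$ in $(u+L,\alpha T-1]$, where $c>0$ does not depend on $L$.

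On $Z_u\cap\{i_0<u\}$, take such a pair and exchange the pieces $X_{[i_0+s,i]}$ and $X_{[i+s,j]}$. All three gaps are marked, so $\kappa=1$. The first of the two pieces moves forward by $k=j-i$. Hence $X'\in Z_{u+k}$, where $u+k+L<\alpha T$, and the first mark of $X'$ is still $i_0$. For fixed $(k,j)$, different values of $i_0$ have disjoint images. Lemma \ref{switch} gives
\[
cT^2\big(\hP(Z_u)-4\eta-o(1)\big)\le T\sum_{v\le\alpha T}\hP(Z_v)\le T^2\big(\QQ_\pi(Z_1)+o(1)\big).
\]
The last inequality is \eqref{ergodic} in the form valid under tightness. It remains to note that $\QQ_\pi(Z_1)\to0$ as $L\to\infty$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{Main}(b).} Let $f$ be as in Section \ref{sec:a}. By Proposition \ref{avg}(a), there is an integer $R>S$, independent of $f$, such that
\begin{equation}\label{mix}
\QQ_\pi[f\circ\theta_t\mid a\text{ and }b\text{ are marked}]\ge\QQ_\pi[f]-\eta
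\end{equation}
whenever $1\le a\le t-R$ and $b\ge t+R$. Let $M:=R+L$, with $L$ from Lemma \ref{tightbulk}. Let $D_{a,b}$ be the event that $a$ is the first mark in $[t-M,t-R]$ and $b$ is the last mark in $[t+R,t+M]$. These events are disjoint, their number is bounded in $T$, and
\[
\liminf_T\sum_{a,b}\hP(D_{a,b}\cap A_T^\circ)\ge1-11\e ta.
\]

Fix $a,b$ and put $n=b-a$. Now call $i$ a slot if $i$ and $i+n$ are marked, and $[i,i+n]$ lies in $[1,\alpha T-1]$ and is disjoint from $[t-M-1,t+M+1]$. Let $N$ be the number of slots and $N(f):=\sum_{\text{slots }i}f\circ\theta_{i+t-a}$. By \eqref{ergodic}, $N\to\infty$, and $N(f)/N$ equals the left-hand side of \eqref{mix} up to $o(1)$.

Exchange the pieces $X_{[a+s,b]}$ and $X_{[i+s,i+n]}$. All four gaps are marked, so $\kappa=1$. The event $D_{a,b}$ does not involve the marks strictly between $a$ and $b$, so it is preserved. As in \eqref{swap},
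\[
\hE\Big[\frac{N(f)}{N+C_n};\,D_{a,b}\cap A_T^\circ\Big]\le\hE[f\circ\theta_t;D_{a,b}].
\]
Summing over $a,b$ gives $\hE[f\circ\theta_t]\ge\QQ_\pi[f]-12\eta-o(1)$. Since $\eta$ and the sequence $f=f_T$ are arbitrary, the convergence holds in total variation. \qed

\section{Proofs of Theorems \ref{Gibbs} and \ref{DPT}}\label{sec:main}

In this section we assume (C) or (D), and we no longer normalize $\Lambda$. We first verify (E) and (N), and then (S).

\begin{lemma}\label{multiplier}
\begin{enumerate}[(a)]
\item Let $\Gamma$ be regular and $b\in\cM$. Then $\frac1T\log\PP_x(F_T\in\Gamma)\to-J(b)$, and $J$ has a subgradient at $b$. If $\Gamma$ is convex, one subgradient serves for all $b\in\cM$.
\item Let $\lambda$ be a subgradient of $J$ at a point $b$, with $b\ne0$ in case (D). Suppose that $\frac1T\log\PP_x(A_T)\to-J(b)$ and that $F_T\to b$ in $\hP$-probability. Then (E) and (N) hold with $V=\langle\lambda,F\rangle$ and $\Lambda=\langle\lambda,b\rangle-J(b)$. In case (C), or if $\Lambda>0$, the measures $\rho_T$ are tight.
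\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(a).} By \eqref{cone}, $b+t(b_0-b)$ lies in the interior of $\Gamma$ for $0<t<\delta$. Since $J$ is convex, its infimum over the interior equals $J(b)$. This proves the first claim.

Let $0<|b'-b|<\delta^2$. Applying \eqref{cone} at the point $b$, with $t=|b'-b|/\delta$ and $z=(1-t)(b'-b)/t$, shows that $(1-t)b'+tb_0\in\Gamma$. Hence
\[
J(b)\le J(b')+\delta^{-1}J(b_0)\,|b'-b|.
\]
By convexity this inequality extends to all $b'$, and the Hahn--Banach theorem yields a subgradient.

If $\Gamma$ is convex, the sum rule for subdifferentials yields a subgradient $\lambda$ at $b$ with $\langle\lambda,b'-b\rangle\ge0$ on $\Gamma$. For $b'\in\cM$ we then have $0=J(b')-J(b)\ge\langle\lambda,b'-b\rangle\ge0$. So $\lambda$ is a subgradient at $b'$ as well.

\smallskip
\noindent\emph{(b).} Varadhan's lemma gives $\Lambda=\langle\lambda,b\rangle-J(b)$. On $A_T$,
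\[
\tfrac1T\log(\dd\hP/\dd\PP_T^V)=\Lambda-\langle\lambda,F_T\rangle+J(b)+o(1),
\]
which proves (E). In case (C), tightness and (N) follow because $\PP_x(A_T)\ge e^{-CT}$. In case (D), (N) follows from $|F_T|\le\|F\|\rho_T(K)+\sup_{E\setminus K}|F|$ and $b\neq0$. If in addition $\Lambda>0$, then $V-\Lambda\le-\Lambda/2$ outside a compact set, and Lemma \ref{absence}(b) applies.
\end{proof}

The next lemma says that moving $TF_T$ by $\ell$ in a prescribed direction costs a factor of only $e^{-O(\ell)}$.

\begin{lemma}\label{flip}
Let time be continuous, and let $A_T$, $b$, $V$ be as in Lemma \ref{multiplier}(b). Let $J(b_0)<\infty$ and $\delta,\ell>0$. Suppose that $A_T'$ contains every path $\omega'$ for which there is $\omega\in A_T$ with
\[
|F_T(\omega)-b|<\delta/2\quad\text{and}\quad|TF_T(\omega')-TF_T(\omega)-\ell(b_0-b)|<\ell\delta/2.
\]
Then $\liminf_T\PP_x(A_T')/\PP_x(A_T)\ge e^{-2\ell\|V\|}$.
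\end{lemma}

\begin{proof}
Set $b_+=b$ and $b_-=b_0$. Say that a time window of length $\ell$ has type $\pm$ if the average of $F(X_t)$ over it is within $\delta/4$ of $b_\pm$. Let $q_\pm(y,z)$ be the probability of type $\pm$ for the bridge from $y$ to $z$.

\smallskip
\noindent\emph{Step 1: $q_\pm>0$ almost everywhere.} Almost surely, $F_T$ lies in the closed convex hull of the $m$-essential range of $F$. Since $J(b_\pm)<\infty$, so do $b_\pm$. Hence $b_\pm$ is approximated by a convex combination of finitely many points $v_k$ of the essential range.

Apply Lebesgue's differentiation theorem along paths, followed by Fubini's theorem and the Markov property. This shows that for $m$-almost every $y$,
\[
\frac1\epsilon\int_0^\epsilon F(X_t)\,\dd t\to F(y)\quad\text{as }\epsilon\downarrow0,\qquad\PP_y\text{-almost surely}.
\]
So for small $\epsilon$ and each $k$, there is a set of starting points of positive measure from which this average is close to $v_k$ with positive probability. Fill the window with such stretches in the right proportions. Separate them from each other and from the ends of the window by gaps of small total length. As $p>0$, this scenario has positive probability under the bridge.

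\smallskip
\noindent\emph{Step 2: changing the type of one window.} For integers $0\le i\le T-\ell$, let
\[
w_i^\pm:=\one_{K_0}(X_i)\,\one_{\{[i,i+\ell]\text{ has type }\pm\}}\,q_\mp(X_i,X_{i+\ell}),\qquad N^\pm:=\sum_iw_i^\pm.
\]
Under $w_i^+\dd\PP_x$ and $w_i^-\dd\PP_x$, the path outside the window has the same law, namely $\one_{K_0}q_+q_-\,\dd\PP_x$. Replacing the window by a bridge conditioned on type $-$ therefore maps the first measure to the second. It maps $A_T\cap\{|F_T-b|<\delta/2\}$ into $A_T'$, and it changes $N^-$ by at most $2\ell+2$. Consequently,
\[
\EE_x\Big[\frac{N^+}{N^-+2\ell+2};\,A_T,\ |F_T-b|<\delta/2\Big]\le\sum_i\EE_x\Big[\frac{w_i^-}{N^-};\,A_T'\Big]\le\PP_x(A_T').
\]
By \eqref{ergodic} and \eqref{rT}, the ratio on the left converges in $\hP$-probability to $\QQ_\pi[w_0^+]/\QQ_\pi[w_0^-]$. Given the endpoints, $w_0^+$ and $w_0^-$ have the same mean under $\PP$. So \eqref{Doob} shows that this ratio is at least $e^{-2\ell\|V\|}$.
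\end{proof}

\noindent\emph{Proof of Theorem \ref{Gibbs}.} Write $\PP^\Gamma_T:=\PP_x(\,\cdot\mid F_T\in\Gamma)$. By Lemma \ref{multiplier}(a) and the large deviation upper bound, $\dist(F_T,\cM)\to0$ in $\PP^\Gamma_T$-probability. This gives the convergent subsequences, and we fix one. For $b\in\cM$, Lemma \ref{multiplier}(b) applies to the events $\{|F_T-b|\le\epsilon_T\}$ if $\epsilon_T\to0$ slowly enough. Proposition \ref{avg}(a) then provides $\QQ^b$.

We claim that for every $b$ in the support of $\nu$ and every $\epsilon>0$, there is $r>0$ with the following property. For every Borel set $D$ in the ball $B(b,r)$ with $\nu(D)>0=\nu(\partial D)$,
\begin{equation}\label{local}
\limsup_T\big\|\PP^\Gamma_T(X_{[0,S]}\in\cdot\mid F_T\in D)-\QQ^b_x(X_{[0,S]}\in\cdot)\big\|\le\epsilon.
\end{equation}

Suppose not. Then there are such sets $D_k\subset B(b,1/k)$ and times $T=T_k\uparrow\infty$ at which the distance exceeds $\epsilon$. We can take the times so large that
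\begin{equation}\label{diag}
\PP^\Gamma_T(F_T\in D_k)\ge\frac1T,\qquad\PP^\Gamma_T\big(\dist(F_T,\partial D_k)\le T^{-1/2}\big)\le\frac1k\,\PP^\Gamma_T(F_T\in D_k).
\end{equation}
Along $(T_k)$, the events $A_T:=\{F_T\in\Gamma\cap D_k\}$ satisfy (E) and (N) by Lemma \ref{multiplier}(b). In discrete time they also satisfy (S).

In continuous time, take $b_0$ and $\delta$ from \eqref{cone}, and let
\[
A_T':=\{B(TF_T,\ell\delta/2)\subset T\Gamma,\ \dist(F_T,D_k)\le T^{-1/2}\}.
\]
By \eqref{cone}, Lemma \ref{flip} applies for large $T$. Let $A_T''$ be $A_T'$ with the paths satisfying $\dist(F_T,\partial D_k)\le T^{-1/2}$ removed. Then $A_T''\subset A_T$, and by \eqref{diag},
\[
\liminf_T\hP(A_T'')\ge e^{-2\ell\|V\|}.
\]
For large $T$, the event $A_T''$ can serve as $A_T^\gamma$ whenever $\gamma\|F\|<\ell\delta/2$. Letting $\ell\downarrow0$ proves (S). In both cases, Theorem \ref{Main}(a) now contradicts the choice of $T_k$. This proves the claim.

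Let $b'\in B(b,r)$ be in the support of $\nu$. Applying \eqref{local} for both $b$ and $b'$ to a small ball around $b'$ shows that $\QQ^{b'}_x$ is within $\epsilon$ of $\QQ^b_x$ on $\cF_S$. So the mixture in (a) is well defined. By compactness, we can partition a neighborhood of the support into finitely many sets with $\nu$-null boundaries, each contained in one of the balls $B(b,r)$. Summing \eqref{local} over the partition proves (a).

Part (b) is proved in the same way, using Theorem \ref{Main}(b) with $\alpha=1$ and the last statement of Lemma \ref{multiplier}(b). The assertion about convex $\Gamma$ follows from Lemma \ref{multiplier}(a). \qed

\medskip

\noindent\emph{Proof of Theorem \ref{DPT}.} Let the compact set $K$ contain the support of $F$. By transience, \eqref{H2} and the strong Markov property,
\begin{equation}\label{green}
\sup_{y\in E}\EE_y\Big[\int_0^\infty\one_K(X_t)\,\dd t\Big]<\infty.
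\end{equation}
In particular (D) holds and $J(0)=0$, so $\Lambda_b\ge0$. By Khasminskii's lemma, the integral in \eqref{green} has an exponential moment, so $J>0$ away from $0$.

\smallskip
\noindent\emph{Step 1: the fraction $\alpha_*$.} Let $b\in\cM$, and condition on any events as in Lemma \ref{multiplier}(b). Approximating $F$ by simple functions, \eqref{occ} gives $F_T=r_T\int F\,\dd\pi_b+o(1)$. Since $b\ne0$, it follows that $r_T\to\alpha_*$ for some $\alpha_*\in(0,1]$, and that $b=\alpha_*\int F\,\dd\pi_b$.

If $\Gamma$ is convex, then $\lambda=\lambda_b$, $\pi=\pi_b$ and $\Lambda=\Lambda_b$ do not depend on $b$. The identity
\[
\alpha_*\Big\langle\lambda,\int F\,\dd\pi\Big\rangle=\inf_\Gamma J+\Lambda>0
\]
then determines $\alpha_*$, so $\cM$ is a singleton. From now on $\cM=\{b\}$, and we drop the index $b$.

\smallskip
\noindent\emph{Step 2: enlarged events.} For $R\ge0$, let $A_T^{+R}:=\{\dist(TF_T,T\Gamma)\le R\}$, and let $A_T:=A_T^{+0}$. All these events satisfy the hypotheses of Lemma \ref{multiplier}(b). Lemma \ref{flip} with $\ell\delta/2>R+1$, together with \eqref{cone}, gives
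\begin{equation}\label{coarse}
\PP_x(A_T^{+R})\le C_R\,\PP_x(A_T)\qquad\text{for large }T.
\end{equation}
Lemma \ref{flip} with small $\ell$ shows, as in the previous proof, that $A_T$ satisfies (S).

We claim that, conditionally on $A_T^{+R}$ for any $R$,
\begin{equation}\label{tau}
\tau/T\to\alpha_*\quad\text{in probability}.
\end{equation}
If $\Lambda>0$, then \eqref{tau} holds with $\alpha_*=1$ by Lemma \ref{absence}(b). In Steps 3 and 4 we assume $\Lambda=0$ and verify the hypothesis of Lemma \ref{absence}(a).

\smallskip
\noindent\emph{Step 3: long returns are rare.} Let $\mu:=\pi(\,\cdot\mid K_0)$. Let $W_n$ be the event that the first visit to $K$ after time $3$ occurs in $[n+1,n+2)$, and set $g(n):=\PP_\mu(W_n)$.

Since $V$ vanishes outside $K$ and $\Lambda=0$, the weight $e^{\int_0^{n+3}V}$ is bounded below on $W_n$, uniformly in $n$. After the visit to $K$, the process is in $K_0$ at time $n+3$ with probability at least $c$. Hence \eqref{Doob} gives $g(n)\le C\,\QQ_\mu(W_n)$. By Kac's formula, the third return of $(X_k)_{k\in\mathbb N}$ to $K_0$ has finite mean under $\QQ_\mu$. Therefore
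\begin{equation}\label{summable}
\sum_nn\,g(n)<\infty.
\end{equation}

\noindent\emph{Step 4: deleting an absence.} Let $H_{i,n}$ be the event that $[i,i+n]$ is an absence, where $n\ge5$. Let $\sigma$ be the first visit to $K$ after time $i$. Three applications of \eqref{H2} give the following, on $\{\sigma<i+1\}$.
\begin{itemize}
\item Given $\cF_\sigma$, the law of $X_{i+2}$ is at most $C\mu P_3$. So $H_{i,n}$ has conditional probability at most $Cg(n)$.
\item Given the path up to its return to $K$ in $[i+n,i+n+1)$, the law of $X_{i+n+2}$ is at most $CP_3(x,\cdot)$.
\item Given $\cF_\sigma$, the law of $X_{i+5}$ is at least $cP_3(x,\cdot)$.
\end{itemize}
Thus, at the cost of a factor $Cg(n)$, we can delete the stretch $[\sigma,i+n+2]$ and restart the remaining part of the path at time $i+5$. The deleted and the inserted stretches each contribute a bounded amount to $\int|F(X_t)|\,\dd t$. So for some constant $R_1$,
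\[
\PP_x(A_T^{+R}\cap H_{i,n})\le Cg(n)\,\PP_x\Big(\dist\Big(\int_0^{T'}F(X_t)\,\dd t,\,T\Gamma\Big)\le R+R_1\Big),
\]
where $T':=\max(T-n+3,\,i+5)\le T$.

By \eqref{green}, there is $R_2$ such that $\int_0^\infty|F(X_t)|\,\dd t\le R_2$ with probability at least $1/2$, from any starting point. Extending the path from $T'$ to $T$ and using \eqref{coarse}, we obtain
\[
\PP_x(A_T^{+R}\cap H_{i,n})\le2Cg(n)\,\PP_x(A_T^{+(R+R_1+R_2)})\le C'g(n)\,\PP_x(A_T^{+R}).
\]
Hence $\EE_x[G_M\mid A_T^{+R}]\le C'(T+1)\sum_{n>M}n\,g(n)$. Now \eqref{summable} and Lemma \ref{absence}(a) prove \eqref{tau}.

\smallskip
\noindent\emph{Step 5: conclusion.} We have $r_T([0,\tau])=r_T\to\alpha_*$ and $r_T(I)\le|I|/T+o(1)$. With \eqref{tau}, these imply $r_T([0,\alpha T])\to\min(\alpha,\alpha_*)$. By \eqref{occ}, part (c) follows and $\rho_{\alpha_*T}$ is tight. Part (a) then follows from Theorem \ref{Main}(b).

For (b), let $A_T^*:=\{\int_0^{\alpha T}F(X_t)\dd t\in T\Gamma\}$. On the symmetric difference of $A_T$ and $A_T^*$, the path visits $K$ after time $\alpha T$. So $\PP_x(A_T\setminus A_T^*)=o(\PP_x(A_T))$ by \eqref{tau}. The strong Markov property at the first such visit, followed by \eqref{tau} and \eqref{coarse}, gives
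\[
\PP_x(A_T^*\setminus A_T)\le2\,\PP_x\big(A_T^{+R_2},\ \tau\ge\alpha T-1\big)=o(\PP_x(A_T)).
\]
The two conditional laws are therefore asymptotically equal in total variation. \qed

\section{Other corollaries of Theorem \ref{Main}}\label{sec:cor}

In discrete time no regularity of the event is needed. The following statement applies, for example, to exact or shrinking constraints.

\begin{cor}
Let time be discrete and assume (C). Let $\lambda$ be a subgradient of $J$ at $b$. Let $A_T$ be any events determined by $\rho_T$ such that $\frac1T\log\PP_x(A_T)\to-J(b)$ and $F_T\to b$ in $\hP$-probability. Then both conclusions of Theorem \ref{Main} hold, with $\alpha=1$ and $V=\langle\lambda,F\rangle$.
\end{cor}

\begin{proof}
Combine Lemma \ref{multiplier}(b) with Theorem \ref{Main}.
\end{proof}

\begin{exm}
Let $X$ be a one-dimensional Brownian motion with positive drift, $F=\one_{[-1,1]}$ and $\Gamma=[\beta,\infty)$ with $\beta\in(0,1)$. The driven process is the Langevin diffusion of \cite{BSS}, and $\alpha_*=\min(1,\beta/\beta_c)$ in their notation. Theorems \ref{Gibbs} and \ref{DPT} recover \cite[Theorems 1.1 and 1.2]{BSS} in this case, with convergence in total variation. They apply equally to non-reversible transient diffusions in any dimension, under any number of simultaneous constraints.
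\end{exm}

\begin{exm}
Let $X$ be Brownian motion on the circle, conditioned on
\[
\frac1{T^2}\int_0^T\!\!\int_0^T\cos(X_s-X_t)\,\dd s\,\dd t\ge\beta,\qquad\beta\in(0,1).
\]
Here $F=(\cos,\sin)$, and $\Gamma=\{|b|^2\ge\beta\}$ is regular but not convex. The set $\cM$ is the circle $\{|b|^2=\beta\}$. Every limit law is a mixture of rotations of the ground state diffusion of $\frac12\partial_{yy}+\lambda\cos y$, for one value $\lambda>0$.
\end{exm}

\begin{exm}\label{counter}
Let $X$ be Brownian motion in $\mathbb R^4$, and let $A_T$ be events determined by $\rho_T$ that satisfy (E), (N) and (S). The path has no double points, so it is determined by $\rho_T$. Hence $A_T\cap\{|X_1-x|\le1\}$ is also determined by $\rho_T$. By Theorem \ref{Main}(a), its $\hP$-probability has a limit in $(0,1)$, so it satisfies (E) and (N) with the same $V$. The process conditioned on it does not converge to $\QQ_x$.
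\end{exm}

\appendix

\section{The large deviation principle}

For completeness we prove the principle used above, by the standard subadditivity method (cf.\ \cite[Chapter 6]{DZ}).

\begin{lemma}\label{LDP}
In cases (C) and (D), $F_T$ satisfies a large deviation principle under $\PP_x$ with speed $T$ and a convex good rate function.
\end{lemma}

\begin{proof}
The variables $F_T$ take values in the closed convex hull of $F(E)\cup\{0\}$, which is compact. It therefore suffices to estimate the probabilities of small balls. For $n\in\mathbb N$, let
\[
a_n(b,r):=\inf_{y\in K_0}\PP_y(|F_n-b|<r,\ X_n\in K_0),\qquad J_0(b):=-\lim_{r\downarrow0}\,\sup_n\tfrac1n\log a_n(b,r).
\]
The function $J_0$ is lower semicontinuous. The Markov property gives
\[
a_{2nn'}\big(\tfrac{b+b'}2,r\big)\ge a_n(b,r)^{n'}a_{n'}(b',r)^n,
\]
so $J_0$ is convex. For fixed $n$, $y\in K_0$ and large $t$, we have
\[
c\,a_n(b,r/2)^{t/n}\le\PP_y(|F_t-b|<r,\ X_t\in K_0)\le C\,a_{\lceil t\rceil+2}(b,2r).
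\]
The lower bound follows by repeating blocks of length $n$. The upper bound follows by applying \eqref{H2} to the first unit of time and appending a final stretch that ends in $K_0$. Thus the measures $\PP_x(F_t\in\cdot,\,X_t\in K_0)$ satisfy the large deviation principle with rate function $J_0$.

Now decompose according to the last active integer $\tau=n$ for a large compact $K$. From the first visit to $K$ in $[n,n+1)$, the process reaches $K_0$ at time $n+2$ with probability at least $c$. So the part of the path before $\tau$ obeys the upper bound with rate function $J_0$.

In case (C), $\tau\ge(1-\gamma)T$ outside an event of probability $e^{-MT}$, for any given $\gamma,M$ and a suitable $K$. Hence $J=J_0$.

In case (D), the part of the path after $\tau$ contributes at most $\sup_{E\setminus K}|F|+o(1)$ to $F_T$. This gives the upper bound with
\[
J(b):=\min\{\vartheta J_0(b'):\vartheta\in[0,1],\ \vartheta b'=b\},\qquad\text{where }0\cdot\infty:=0.
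\]
This function is convex and lower semicontinuous. For the lower bound, require $F_{\vartheta T}$ to be close to $b'$ and $X_{\vartheta T}\in K_0$, and then let the process run freely. By (D) and \eqref{H2}, the free part contributes $o(1)$ in probability, uniformly over its starting point in $K_0$.
\end{proof}

\end{document}
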